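\documentclass[11pt]{article}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{definition}[thm]{Definition}

\newcommand\E{\mathop{\mathbb{E}}}
\newcommand\F{\mathbb{F}}
\newcommand\eps{\varepsilon}
\newcommand\norm[1]{\|#1\|}
\newcommand\cB{\mathcal{B}}
\newcommand\cE{\mathcal{E}}
\newcommand\cA{\mathcal{A}}
\newcommand\rk{{\sf rk}}
\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}

\title{Popular Differences with Restricted Digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The popular difference theorems of Green and of Green and Tao say that for $k=3,4$, a set $A\subseteq\F_p^n$ of density $\alpha$ has a difference $a\neq 0$ along which its density of $k$-term progressions is at least $\alpha^k-o(1)$. We ask whether $a$ can be found in $D^n$, for a prescribed set of digits $D\subseteq \F_p$ containing $0$. For $k=3$ and every odd prime $p$, we prove that this is possible if and only if $|D|\geq 3$. For $k=4$, $p\geq 11$ and $D=\{0,1,\ldots,m\}$, we prove that it is possible if and only if $m\geq 3$.

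The positive results use an arithmetic regularity lemma on random subcubes. The main new step turns decompositions that vary from one subcube to another into a single difference that serves most subcubes. It compares two independent decompositions of the same function, using small-set expansion.
\end{abstract}

\section{Introduction}

By the theorems of Roth~\cite{Roth} and Szemer\'edi~\cite{Sze}, dense sets contain many arithmetic progressions. They may, however, contain far fewer than a random set of the same density~\cite{Behrend}. Bergelson, Host and Kra~\cite{BHK} asked whether the random count is nevertheless attained along some non-zero common difference. Such a difference is called popular, and the question has developed in several directions.
\begin{enumerate}
\item {\bf Length of the progression:} popular differences exist for $3$-APs, by Green~\cite{Green05}, and for $4$-APs, by Green and Tao~\cite{GT10}. See~\cite{Green07,BTZ} for $4$-APs over finite fields. Ruzsa's appendix to~\cite{BHK} shows that in the integers they need not exist for longer progressions.
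\item {\bf Bounds:} the known proofs use regularity lemmas, and Fox and Pham~\cite{FP} showed that a tower-type dependence is unavoidable.
\item {\bf Differences of a special form:} one may ask for a popular difference in a given sparse set. Polynomial differences are studied, for instance, in~\cite{CDH}. Kra and Shalom~\cite{KS} prove an ergodic version for $3$-APs and $4$-APs in the integers, in which the difference is a sum of distinct terms of a sequence with rational spectrum.
\end{enumerate}
This paper concerns the last direction. We work over finite fields, and restrict each coordinate of the difference.

\subsection{Restricted Differences}
Fix an odd prime $p$. A \emph{digit set} is a set $D\subseteq\F_p$ with $0\in D$ and $|D|\geq 2$. For $f\colon\F_p^n\to[0,1]$ and $a\in\F_p^n$, the density of $k$-APs with difference $a$ is
\[
\Lambda_a(f)=\E_{x\in\F_p^n}\big[f(x)f(x+a)\cdots f(x+(k-1)a)\big].
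\]
The length $k$ will be clear from context.

Progressions with differences in $D^n$ were studied by H\k{a}z{\l}a, Holenstein and Mossel~\cite{HHM}. That dense sets contain them follows from the density Hales--Jewett theorem~\cite{FK}. For $k=3$, effective bounds appear in~\cite{BKM3AP,BKLM6}, and exponential bounds for large $D$ in~\cite{CFP}. Bhangale, Khot, Liu and Minzer~\cite{BKLMcount} proved that a dense set contains a constant fraction of the $3$-APs with differences in $\{0,1,2\}^n$, and Costa~\cite{Costa} extended this to every digit set. These results give an $a\in D^n\setminus\{0\}$ with $\Lambda_a(1_A)\geq c(\alpha)$, where $\alpha$ is the density of $A$ and $c(\alpha)$ is much smaller than $\alpha^3$. We ask when the random count can be reached.

\begin{definition}
A digit set $D$ is \emph{$k$-popular} if for every $\eps>0$ and all large enough $n$, every $A\subseteq\F_p^n$ has some $a\in D^n\setminus\{0\}$ with $\Lambda_a(1_A)\geq\alpha^k-\eps$, where $\alpha=|A|/p^n$.
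\end{definition}

The theorems of Green and of Green and Tao cover $D=\F_p$. For any other $D$, the set $D^n$ is exponentially sparse and contains no non-zero subspace. To our knowledge, no such $D$ was known to be $3$-popular or $4$-popular.

\subsection{Main Results}
We answer the question completely for $3$-APs, and for the digit sets $\{0,\ldots,m\}$ in the case of $4$-APs.

\begin{thm}\label{thm:main}
Let $p$ be a prime.
\begin{enumerate}
\item If $p\geq 3$, a digit set $D\subseteq\F_p$ is $3$-popular if and only if $|D|\geq 3$.
\item If $p\geq 11$, the digit set $\{0,1,\ldots,m\}$ is $4$-popular if and only if $m\geq 3$.
\end{enumerate}
\end{thm}

Thus counting and popularity have different thresholds: the digits $\{0,1\}$ admit a counting lemma for $3$-APs, but they are not $3$-popular. The positive half of Theorem~\ref{thm:main} is a special case of the next result. An \emph{affine cube} is a set $d+\{0,u_1\}+\{0,u_2\}+\{0,u_3\}\subseteq\F_p$ with $u_1,u_2,u_3\neq 0$. An example is $\{0,1,2,3\}$.

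\begin{thm}\label{thm:positive}
Let $D\subseteq\F_p$ be a digit set. Assume either that $k=3$, $p\geq 3$ and $|D|\geq 3$, or that $k=4$, $p\geq 5$ and $D$ contains an affine cube. For every $\eps>0$ there is $c>0$ such that for all large enough $n$ and all $f\colon\F_p^n\to[0,1]$ with $\E[f]=\alpha$,
\[
\big|\{a\in D^n~|~\Lambda_a(f)\geq\alpha^k-\eps\}\big|\geq 2^{cn}.
\]
\end{thm}

We do not track the dependence on $\eps$. For $k=3$, the required $n$ is at least of tower type, by~\cite{FP}. The negative half of Theorem~\ref{thm:main} follows from the first item below, since every two-element digit set is a dilate of $\{0,1\}$.

\begin{thm}\label{thm:negative}
The following hold.
\begin{enumerate}
\item Let $k=3$ and $p\geq 3$, or $k=4$ and $p\geq 11$. There is $c>0$ such that for all large enough $n$, some $A\subseteq\F_p^n$, of density $\alpha$, has $\Lambda_a(1_A)\leq\alpha^k-c$ for all non-zero $a\in\{0,\ldots,k-2\}^n$.
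\item Let $k=3$. There is an absolute constant $C$ such that for all $p\geq 5$ and all $n$, some $A\subseteq\F_p^n$ of density at least $e^{-C\sqrt p}$ has $\Lambda_a(1_A)\leq 2^{-\lfloor p/4\rfloor}$ for all non-zero $a\in\{0,1\}^n$.
\end{enumerate}
\end{thm}

By the second item, for the digits $\{0,1\}$ one cannot even replace $\alpha^3$ by a higher power of $\alpha$ that is independent of $p$.

\subsection{Techniques}
We first recall the argument for unrestricted differences, and then describe what has to change.

\subsubsection{Unrestricted Differences}
The arithmetic regularity lemma writes $f$ as a sum of three functions. The first is determined by a bounded-dimensional space $L$ of linear forms and, when $k=4$, by a few quadratic polynomials of high rank. The second is small in $L_2$, and the third has a very small Gowers norm. One averages $\Lambda_a(f)$ over those $a$ on which all forms of $L$ vanish. For such $a$ the first function contributes at least about $\alpha^k$, by convexity when $k=3$ and by a sum-of-squares identity when $k=4$~\cite{BHK,Green05,GT10}.

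\subsubsection{Restricted Differences}
Averages over $a\in D^n$ are not controlled by the Gowers norms of $f$, since they also detect functions such as majority. They are controlled by the Gowers norms of $f$ on \emph{random subcubes}, in which a constant fraction of the coordinates is free (Lemma~\ref{lem:control}). For $k=3$ this follows from an inverse theorem of Bhangale, Khot and Minzer~\cite{BKM4}. For $k=4$ we prove it directly from the affine cube.

We therefore regularize $f$ separately on each subcube, and select the size of the subcubes by an energy argument. Choosing a noise rate together with the structure, with one coarse and one fine approximation, is also the form taken by the regularity lemma for product functions in~\cite{BKLMcount}.

The difficulty is that every subcube now has its own space $L$, and there are exponentially many subcubes. No single $a$ need be annihilated by most of these spaces. This is the mechanism by which large intersections fail in non-ergodic systems~\cite{BHK}. To overcome it, we place a small subcube inside two independently chosen larger ones. This gives two decompositions of $f$, with linear parts $L_1$ and $L_2$. The count for the second decomposition does not react to forms outside $L_2$. So we can move $a$ into the kernel of $L_1$ at no cost, provided that the forms shared by $L_1$ and $L_2$ already vanish on $a$. We then switch to the first decomposition and apply positivity.

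A shared form is stable under noise. By small-set expansion, the shared forms therefore come from one bounded-dimensional space $\Gamma$, common to most subcubes (Lemma~\ref{lem:common}), and we take $a$ in the kernel of $\Gamma$. Small-set expansion is used for a related local-to-global step in~\cite{BKM4}. A feature of our argument is that the quadratic polynomials never have to be made consistent across subcubes.

\subsubsection{The Counterexamples}
The polynomial $d(d-1)\cdots(d-k+2)$ vanishes on the digits $\{0,\ldots,k-2\}$. This gives an identity among phases of degree $k-1$ that holds along all restricted progressions. We perturb a constant function by these phases, with signs chosen so that the identity lowers the count, in the style of Ruzsa's example in~\cite{BHK}. The work lies in excluding competing identities for every individual difference.

\section{Preliminaries}
\paragraph{Notations.} We write $e(t)=\exp(2\pi{\bf i}t/p)$ for $t\in\F_p$, and $\widehat g(\xi)=\E_x[g(x)e(-\xi\cdot x)]$. The Hamming weight of $\xi$ is $|\xi|$. We write $I\subseteq_t J$ for a random set containing each element of $J$ independently with probability $t$. All constants may depend on $p$, $k$ and $D$.

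For $I\subseteq[n]$, let $V_I$ be the space of vectors supported on $I$. An \emph{$I$-subcube} is a coset of $V_I$, and we identify it with $\F_p^I$ by reading the coordinates in $I$. Vectors $\ell\in\F_p^I$ are also viewed as linear forms. For $J\subseteq I$, we write $\ell|_J$ and $L|_J$ for the restrictions to $J$ of a form and of a space of forms. By $a\perp W$ we mean that $\gamma\cdot a=0$ for all $\gamma\in W$. By $a\sim D^J$ we mean that $a\in V_J$ has independent uniform digits from $D$ on $J$.

We set $\Lambda_a(f_0,\ldots,f_{k-1})=\E_x\prod_i f_i(x+ia)$. For a $J$-subcube $C$ and $a\in V_J$, the quantity $\Lambda^C_a(h)$ is defined like $\Lambda_a(h)$, with $x$ uniform in $C$.

\subsection{Uniformity Norms and Inverse Theorems}
Let $\Delta_hg(x)=g(x+h)\overline{g(x)}$, and define
\[
U^s_I(g)=\E_{x\in\F_p^n}\ \E_{h_1,\ldots,h_s\in V_I}\big[\Delta_{h_1}\cdots\Delta_{h_s}g(x)\big].
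\]
This is the average of $\norm{g|_C}_{U^s}^{2^s}$ over all $I$-subcubes $C$, where $\norm{\cdot}_{U^s}$ is the Gowers norm. For $s\geq 2$ it does not change when $g$ is multiplied by a linear phase. The following theorem is elementary for $s=2$. For $s=3$ see~\cite{GT08,TZ}.

\begin{thm}\label{thm:gowers}
Let $s\in\{2,3\}$ and $p>s$. For every $\delta>0$ there is $c>0$, independent of $N$, such that if $g\colon\F_p^N\to\mathbb{C}$ is $1$-bounded and $\norm{g}_{U^s}^{2^s}\geq\delta$, then $|\E[g\cdot e(-P)]|\geq c$ for some polynomial $P$ of degree at most $s-1$.
\end{thm}

Let $\mu$ be a distribution over $\Sigma^3$, with $\Sigma$ finite. It is \emph{pairwise connected} if the support of each two-coordinate marginal is a connected bipartite graph. An \emph{embedding} of $\mu$ into an Abelian group $H$ is a triple of maps $\sigma_0,\sigma_1,\sigma_2\colon\Sigma\to H$ with $\sigma_0(x)+\sigma_1(y)+\sigma_2(z)=0$ on the support of $\mu$. We use the inverse theorem of~\cite{BKM4}, in the form recorded in~\cite[Section 2]{BKM3AP}.

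\begin{thm}\label{thm:bkm}
Suppose that $\mu$ is pairwise connected and that all its embeddings into $\mathbb{Z}$ are constant. For every $\eta>0$ there are $d_0\in\mathbb{N}$ and $\delta_0>0$ with the following property. Let $f_0,f_1,f_2\colon\Sigma^N\to\mathbb{C}$ be $1$-bounded, with $|\E_{\mu^{\otimes N}}[f_0(x)f_1(y)f_2(z)]|\geq\eta$, and let $i\in\{0,1,2\}$. Then there are an embedding $(\sigma_0,\sigma_1,\sigma_2)$ into a finite Abelian group $H$, characters $\chi_1,\ldots,\chi_N$ of $H$, and a function $R$ of degree at most $d_0$ with $\norm{R}_2\leq 1$, such that
\[
\Big|\Big\langle f_i,\ R\cdot\prod_{j}\chi_j(\sigma_i(x_j))\Big\rangle\Big|\geq\delta_0.
\]
\end{thm}

We will have $\Sigma=\F_p$ with uniform marginals. There, degree at most $d_0$ means that $\widehat R$ is supported on vectors of weight at most $d_0$.

\subsection{Factors and Rank}
A polynomial of degree at most $2$ on $\F_p^I$ can be written as $y^{\sf T}Sy$ plus an affine function, with $S$ symmetric. Its \emph{rank} is the rank of $S$. If $Q$ has rank $r$, then $|\E_y[e(Q(y))]|\leq p^{-r/2}$.

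\begin{definition}
A \emph{factor} on an $I$-subcube is a pair $\cB=(L,Q)$, where $L\subseteq\F_p^I$ is a space of linear forms and $Q=(Q_1,\ldots,Q_m)$ is a list of polynomials of degree at most $2$. When $k=3$ we require $m=0$. The \emph{complexity} of $\cB$ is $\dim L+m$. Its rank $\rk(\cB)$ is the least rank of $\theta\cdot Q$ over $\theta\in\F_p^m\setminus\{0\}$, and is infinite when $m=0$.
\end{definition}

The common level sets of $L$ and $Q$ partition the subcube, and $\E[f|\cB]$ denotes the conditional expectation with respect to this partition. If $J\subseteq I$, then $\cB$ restricts to a factor on every $J$-subcube inside the given one. The restriction has linear part $L|_J$, and each matrix $S$ is replaced by its principal submatrix $S_J$.

\begin{fact}\label{fact:rank}
For all $r\in\mathbb{N}$ and $t,\eps>0$ there is $r'$ such that the following holds. If $S$ is a symmetric matrix indexed by $I$, of rank at least $r'$, and $J\subseteq_{t'}I$ with $t'\geq t$, then $S_J$ has rank at least $r$ with probability at least $1-\eps$.
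\end{fact}
\begin{proof}
A matrix of rank at least $r$ has an invertible $r\times r$ submatrix, and hence a principal submatrix of rank at least $r$ on at most $2r$ indices. Deleting these indices lowers the rank by at most $4r$. Repeating, we find $\lfloor r'/4r\rfloor$ disjoint index sets of this kind. Each lies in $J$ with probability at least $t^{2r}$, independently of the others.
\end{proof}

\subsection{Conditioning on a Subspace}
Since $|D|\geq 2$, the number $\rho=\max_{\xi\neq 0}|\E_{d\in D}[e(\xi d)]|$ is less than $1$, and
\begin{equation}\label{eq:decay}
\Big|\E_{a\sim D^J}[e(\gamma\cdot a)]\Big|\leq\rho^{|\gamma|}\qquad\text{for all }\gamma\in\F_p^J.
\end{equation}

\begin{fact}\label{fact:condition}
For every $m$ there is $\beta>0$ such that $\Pr_{a\sim D^J}[a\perp W]\geq\beta$ for all $J$ and all subspaces $W\subseteq\F_p^J$ of dimension at most $m$. Consequently, every function $X$ satisfies
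\[
\Big|\E_{a\sim D^J}[X(a)~|~a\perp W]\Big|\leq\frac1\beta\max_{\gamma\in W}\Big|\E_{a\sim D^J}[e(\gamma\cdot a)X(a)]\Big|.
\]
\end{fact}
\begin{proof}
Split $J$ into at most $p^m$ classes, so that every vector of $W$ is constant on each class. Then $a\perp W$ whenever the digits in each class sum to $0$. The probability that $j$ random digits sum to $0$ is positive, because $0\in D$, and it tends to $1/p$ by~\eqref{eq:decay}. It is therefore bounded below uniformly in $j$, which proves the first assertion. The second follows from $1_{a\perp W}=\E_{\gamma\in W}[e(\gamma\cdot a)]$.
\end{proof}

\subsection{Small-Set Expansion}
The hypercontractive inequality~\cite[Chapter 10]{OD} gives, for each $t\in(0,1)$, an exponent $q\in(1,2)$ such that for all $n$ and all $g\colon\F_p^n\to\mathbb{R}$,
\begin{equation}\label{eq:hyper}
\sum_\xi(1-t)^{|\xi|}|\widehat g(\xi)|^2\leq\norm{g}_q^2.
\end{equation}

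\begin{lemma}\label{lem:sse}
For every $t\in(0,1)$ there is $c\in(0,1)$ such that the following holds. Let $I\subseteq[n]$ contain each coordinate independently, each with probability at least $t$, and let $I_1,I_2$ be independent copies of $I$. If $v(x,I)\in\{0,1\}$ depends only on $I$ and $x+V_I$, then for uniform $x$,
\[
\E[v(x,I_1)v(x,I_2)]\leq\E[v(x,I)]^{1+c}.
\]
\end{lemma}
\begin{proof}
Let $g(x)=\E_I[v(x,I)]$ and $\mu=\E[g]$, and let $g_I(x)$ be the average of $g$ over $x+V_I$. The left side equals $\norm{g}_2^2=\E_{x,I}[v(x,I)g_I(x)]$. By Cauchy--Schwarz this is at most $\mu^{1/2}(\E_I\norm{g_I}_2^2)^{1/2}$. By~\eqref{eq:hyper} and $0\leq g\leq 1$,
\[
\E_I\norm{g_I}_2^2=\sum_\xi\Pr[\xi|_I=0]\,|\widehat g(\xi)|^2\leq\norm{g}_q^2\leq\mu^{2/q}.
\]
Take $c=1/q-1/2$.
\end{proof}

\section{Counting Progressions on Subcubes}
In this section and the next two, $k$, $p$ and $D$ are as in Theorem~\ref{thm:positive}. We first show that functions which are uniform on random subcubes do not affect the count. We then compute the count for structured functions.

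\subsection{Control by Uniformity Norms}
The first lemma replaces steps of a fixed size by uniform steps on fewer coordinates. Set $\lambda=\sin^2(\pi/p)$.

\begin{lemma}\label{lem:steps}
Let $u_1,\ldots,u_s\in\F_p\setminus\{0\}$. Let $w_l,w_l'\in V_I$ be independent and uniform in $\{0,u_l\}^I$, and put $h_l=w_l-w_l'$. Then every $g\colon\F_p^n\to\mathbb{C}$ satisfies
\[
\E_{x,h_1,\ldots,h_s}[\Delta_{h_1}\cdots\Delta_{h_s}g(x)]\leq\E_{I'\subseteq_{\lambda^s}I}[U^s_{I'}(g)].
\]
\end{lemma}
\begin{proof}
For any function $g'$ and any random vector $h$,
\begin{equation}\label{eq:one}
\E_{x,h}[\Delta_hg'(x)]=\sum_\xi|\widehat{g'}(\xi)|^2\,\E_h[e(\xi\cdot h)].
\end{equation}
For $h=h_l$, the multiplier $\E_h[e(\xi\cdot h)]$ is $\prod_{j\in I}\cos^2(\pi u_l\xi_j/p)\leq(1-\lambda)^{|\xi|_I|}$. The upper bound is the multiplier of a uniform $h\in V_{I_l}$, where $I_l\subseteq_\lambda I$. The operators $\Delta_h$ commute, so we may replace $h_1,\ldots,h_s$ one at a time by such vectors, with independent sets $I_l$, and the expectation does not decrease. By~\eqref{eq:one} again, it does not decrease when each $V_{I_l}$ is replaced by its subspace $V_{I'}$, where $I'=I_1\cap\cdots\cap I_s$.
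\end{proof}

When $k=4$, the uniform distribution on $D$ is a mixture that gives weight $1/p$ to the distribution of $d+\epsilon_1u_1+\epsilon_2u_2+\epsilon_3u_3$, for independent uniform bits $\epsilon_l$. So we may sample $a\sim D^J$ as
\begin{equation}\label{eq:cube}
a=z+w_1+w_2+w_3,
\end{equation}
where $I\subseteq_{1/p}J$ and $z\in V_J$ are chosen first, and then the $w_l$ are independent and uniform in $\{0,u_l\}^I$.

\begin{lemma}\label{lem:control}
For every $\eta>0$ there are $\tau,\delta\in(0,1)$ such that the following holds. Let $J\subseteq[n]$, and let $f_0,\ldots,f_{k-1}\colon\F_p^n\to\mathbb{C}$ be $1$-bounded. If $\E_{I\subseteq_\tau J}[U_I^{k-1}(f_i)]<\delta$ for some $i$, then for every $\gamma\in\F_p^J$,
\[
\Big|\E_{a\sim D^J}\big[e(\gamma\cdot a)\Lambda_a(f_0,\ldots,f_{k-1})\big]\Big|\leq\eta.
\]
\end{lemma}
\begin{proof}
Since $e(\gamma\cdot a)=e(-\gamma\cdot x)e(\gamma\cdot(x+a))$, this weight can be absorbed into $f_0$ and $f_1$. So assume $\gamma=0$.

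\paragraph{The case $k=4$.} Use~\eqref{eq:cube}, and fix $I$ and $z$. Let $j_1,j_2,j_3$ be the indices other than $i$, and change variables to $y=x+\sum_l j_lw_l$. Then
\[
x+ja=y+jz+\sum_{l=1}^3(j-j_l)w_l,
\]
so the argument of $f_{j_l}$ does not involve $w_l$. Three applications of Cauchy--Schwarz remove these three functions, and give
\[
\Big|\E_{w_1,w_2,w_3}[\Lambda_a(f_0,\ldots,f_3)]\Big|^8\leq\E[\Delta_{h_1}\Delta_{h_2}\Delta_{h_3}f_i(y)],\qquad h_l=(i-j_l)(w_l-w_l').
\]
Apply Lemma~\ref{lem:steps} with the non-zero steps $(i-j_l)u_l$, and average over $I$ and $z$. The lemma follows with $\tau=\lambda^3/p$ and $\delta=\min(\eta^8,1/2)$.

\paragraph{The case $k=3$.} Let $\mu$ be the distribution of $(x,x+d,x+2d)$ for uniform $x\in\F_p$ and $d\in D$. It is pairwise connected, because $D$ contains $0$ and a non-zero element. Let $(\sigma_0,\sigma_1,\sigma_2)$ be an embedding of $\mu$. Subtracting the equations for the digits $d$ and $0$ gives
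\[
\sigma_1(x+d)-\sigma_1(x)+\sigma_2(x+2d)-\sigma_2(x)=0.
\]
For $d\in D\setminus\{0\}$, this says that $\sigma_1(x)+\sigma_2(x)+\sigma_2(x+d)$ is invariant under $x\mapsto x+d$, and hence constant. Using two distinct non-zero digits $d_1,d_2$, we see that $\sigma_2(x+d_1)-\sigma_2(x+d_2)$ is constant. So $\sigma_2$ is a homomorphism on $\F_p$ plus a constant, and then so are $\sigma_1$ and $\sigma_0$. In particular, embeddings into $\mathbb{Z}$ are constant and Theorem~\ref{thm:bkm} applies. Moreover, the product of characters in its conclusion is a linear phase times a constant.

Suppose that the average in the lemma exceeds $\eta$ in absolute value. Then on at least an $\eta/2$ fraction of the $J$-subcubes $C$, the corresponding average is at least $\eta/2$ in absolute value. Fix such a $C$ and let $g=f_i|_C$. Theorem~\ref{thm:bkm} for $\eta/2$ gives $\xi_0\in\F_p^J$ with $\sum_{|\xi-\xi_0|\leq d_0}|\widehat g(\xi)|^2\geq\delta_0^2$. For $I\subseteq J$, averaging over the $I$-subcubes $C'\subseteq C$ and using Parseval's identity,
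\[
\E_{C'}\norm{g|_{C'}}_{U^2}^4\geq\Big(\E_{C'}\big|\widehat{g|_{C'}}(\xi_0|_I)\big|^2\Big)^2=\Big(\sum_{\xi\colon\xi|_I=\xi_0|_I}|\widehat g(\xi)|^2\Big)^2.
\]
Take $\tau=1/(2d_0)$ and $I\subseteq_\tau J$. Each $\xi$ within distance $d_0$ of $\xi_0$ appears in the last sum with probability at least $1/2$. Hence $\E_I[U_I^2(f_i)]\geq\eta\delta_0^4/8$, and we take this value as $\delta$.
\end{proof}

\subsection{Functions of a High-Rank Factor}
\begin{lemma}\label{lem:bias}
Let $k=4$. For every $\zeta>0$ there is $r$ such that every quadratic polynomial $Q$ on $\F_p^J$ of rank at least $r$ satisfies $|\E_{a\sim D^J}[e(Q(a))]|\leq\zeta$.
\end{lemma}
\begin{proof}
Let $S$ be the matrix of $Q$, and note that $\Delta_{h_1}\Delta_{h_2}e(Q)$ is the constant $e(2h_1^{\sf T}Sh_2)$. Use~\eqref{eq:cube}, apply Cauchy--Schwarz in $w_1$ and $w_2$, and then apply Lemma~\ref{lem:steps}. This gives
\[
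\Big|\E_{a\sim D^J}[e(Q(a))]\Big|^4\leq\E\big[e\big(2(w_1-w_1')^{\sf T}S(w_2-w_2')\big)\big]\leq\E_{I'\subseteq_{\lambda^2/p}J}\big[p^{-\rk(S_{I'})}\big].
\]
By Fact~\ref{fact:rank}, the right side tends to $0$ as $r\to\infty$.
\end{proof}

The next lemma says that, as far as linear phases in $a$ can tell, the count depends only on the linear part of the factor. Its first item is the positivity observation of~\cite{BHK,Green07,GT10}.

\begin{lemma}\label{lem:count}
For all $M\in\mathbb{N}$ and $\zeta>0$ there is $r$ such that the following holds. Let $\cB=(L,Q)$ be a factor on a $J$-subcube $C$, of complexity at most $M$ and rank at least $r$, and let $h\colon C\to[0,1]$ be $\cB$-measurable. Then there are complex numbers $(b_\ell)_{\ell\in L}$ with $\sum_\ell|b_\ell|\leq p^{kM}$ such that:
\begin{enumerate}
\item The sum $\sum_\ell b_\ell$ is real and at least $\E_C[h]^k-\zeta$.
\item For all $\gamma\in\F_p^J$,
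\[
\Big|\E_{a\sim D^J}\Big[e(\gamma\cdot a)\Big(\Lambda_a^C(h)-\sum_{\ell\in L}b_\ell\, e(\ell\cdot a)\Big)\Big]\Big|\leq\zeta.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
If $k=3$, then $h$ is a combination of the phases $e(\ell\cdot y)$, $\ell\in L$, with coefficients of modulus at most $1$. So $\Lambda_a^C(h)$ is exactly of the form $\sum_\ell b_\ell e(\ell\cdot a)$. Setting $a=0$ gives $\sum_\ell b_\ell=\E[h^3]\geq\E[h]^3$.

Let $k=4$. Write $h$ as a $[0,1]$-valued function of the values of $L$ and $Q$, and expand this function in a Fourier series in the values of $Q$:
\[
h(y)=\sum_{\theta\in\F_p^m}h_\theta(y)\,e(\theta\cdot Q(y)).
\]
Here $0\leq h_0\leq 1$ and $h_{-\theta}=\overline{h_\theta}$. Each $h_\theta$ is a combination of the phases $e(\ell\cdot y)$, $\ell\in L$, with coefficients of modulus at most $1$. Thus $\E_a[e(\gamma\cdot a)\Lambda_a^C(h)]$ is a combination, with such coefficients, of at most $p^{4M}$ averages
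\[
\E_{y,a}\Big[e\Big(\sum_{i=0}^3\theta_i\cdot Q(y+ia)+\text{a linear form in }(y,a)\Big)\Big].
\]
Let $\phi_j=\sum_i i^j\theta_i$ for $j=0,1,2$, and let $S_j$ be the matrix of $\phi_j\cdot Q$. The quadratic part of the exponent is $y^{\sf T}S_0y+2y^{\sf T}S_1a+a^{\sf T}S_2a$.
\begin{itemize}
\item If $\phi_0\neq 0$, the average over $y$ has modulus at most $p^{-r/2}$ for each $a$.
\item If $\phi_0=0$ and $\phi_1\neq 0$, the average over $y$ vanishes unless $a$ lies in a fixed affine subspace of codimension at least $r$. On such a subspace, some $r$ coordinates are determined by the others, so this event has probability at most $2^{-r}$.
\item If $\phi_0=\phi_1=0$ and $\phi_2\neq 0$, Lemma~\ref{lem:bias} bounds the average over $a$ for each $y$.
\end{itemize}
For large $r$, these terms together contribute at most $\zeta$.

The solutions of $\phi_0=\phi_1=\phi_2=0$ are $(\theta_0,\ldots,\theta_3)=(\theta,-3\theta,3\theta,-\theta)$. So the second item holds with $b_\ell$ defined by
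\[
\sum_{\ell\in L}b_\ell\, e(\ell\cdot a)=\sum_\theta\E_y\big[h_\theta(y)h_{-3\theta}(y+a)h_{3\theta}(y+2a)h_{-\theta}(y+3a)\big].
\]
At $a=0$ this gives $\sum_\ell b_\ell=\sum_\theta\E[|h_\theta|^2|h_{3\theta}|^2]\geq\E[h_0]^4$. Finally, $|\E[h]-\E[h_0]|\leq p^{M-r/2}$, which yields the first item for large $r$.
\end{proof}

\section{Arithmetic Regularity on Random Subcubes}
Fix $f\colon\F_p^n\to[0,1]$. A \emph{family of factors} assigns a factor to every $I$-subcube, for every $I\subseteq[n]$. Given a family, let $f_I\colon\F_p^n\to[0,1]$ be the function which on each $I$-subcube is the conditional expectation of $f$ with respect to its factor. Note that $\E[f_I]=\E[f]$. Define the energy
\[
\cE(t,M)=\E_{I\subseteq_t[n]}\ \E_{C}\ \max_{\cB}\ \norm{\E[f|\cB]}_{L_2(C)}^2\in[0,1],
\]
where $C$ is a uniform $I$-subcube and $\cB$ ranges over factors on $C$ of complexity at most $M$. Restricting factors to smaller subcubes refines the partition. Hence $\cE(t,M)$ does not decrease when $t$ decreases or $M$ increases.

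\subsection{The Coarse Approximation}
\begin{lemma}\label{lem:coarse}
For all $\eps>0$ and $F\colon\mathbb{N}\to\mathbb{N}$ there is $M^\star$ such that the following holds for all $n$ and $f$. There are $M\leq M^\star$, $T\in[1/M,1/2]$ and a family of factors of complexity at most $M$ such that, for $I\subseteq_T[n]$:
\begin{enumerate}
\item The factor on a uniform $I$-subcube has rank at least $F(M)$ with probability at least $1-\eps$.
\item $\E_I\norm{f_I}_2^2\geq\cE(1/F(M),F(M))-\eps^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $F$ is increasing and $F(M)\geq M$. Given $M_0$, set $N=\lceil M_0/\eps\rceil$, $M_{i+1}=M_i+M_0F(M_i)$ and $H(M_0)=F(M_N)$. Among the first $\lceil\eps^{-2}\rceil$ terms of the sequence $2,H(2),H(H(2)),\ldots$ there is an $M_0$ with
\[
\cE(1/H(M_0),H(M_0))\leq\cE(1/M_0,M_0)+\eps^2.
\]
Take $T=1/M_0$. On each subcube, let $\cB^0$ be a factor of maximal energy among those of complexity at most $M_0$.

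We obtain $\cB^{i+1}$ from $\cB^i$ by repeating the following step for as long as the rank is below $F(M_i)$. Choose $\theta\neq 0$ such that $\theta\cdot Q$ has rank below $F(M_i)$. This polynomial is a function of at most $F(M_i)$ linear forms. Add them to $L$, and delete one $Q_j$ with $\theta_j\neq 0$. Each step refines the partition, and on each subcube there are at most $M_0$ steps in total.

It follows that $\cB^i$ has complexity at most $M_i$. Also, on each subcube $\rk(\cB^i)<F(M_i)$ holds for at most $M_0$ values of $i$. So for some $i<N$ it holds with probability at most $\eps$. Take the family $\cB^i$ and $M=M_i$. The second item follows from $\E_I\norm{f_I}_2^2\geq\cE(T,M_0)$ and $F(M)\leq H(M_0)$.
\end{proof}

\subsection{The Fine Approximation}
\begin{lemma}\label{lem:fine}
For every $\delta>0$ there is $N$ such that the following holds for all $n$, $f$, $M$ and $t,\tau\in(0,1)$. There are $0\leq j<N$ and a family of factors of complexity at most $M+j$, with conditional expectations $g_J$, such that for $J\subseteq_{t\tau^j}[n]$,
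\[
\E_J\norm{g_J}_2^2=\cE(t\tau^j,M+j)\qquad\text{and}\qquad\E_J\ \E_{I\subseteq_\tau J}\big[U_I^{k-1}(f-g_J)\big]\leq\delta.
\]
\end{lemma}
\begin{proof}
Take $c$ from Theorem~\ref{thm:gowers} for $s=k-1$ and $\delta/2$, and let $N=\lceil 2/(c^2\delta)\rceil$. Choose $j<N$ with
\[
\cE(t\tau^{j+1},M+j+1)-\cE(t\tau^j,M+j)\leq 1/N.
\]
On each subcube, take a factor of maximal energy among those of complexity at most $M+j$. This gives the first assertion.

Fix $I\subseteq J$, and call an $I$-subcube $C$ \emph{bad} if $\norm{(f-g_J)|_C}_{U^s}^{2^s}\geq\delta/2$. Restrict the factors from the $J$-subcubes to the $I$-subcubes, and on each bad one adjoin the polynomial $P$ given by Theorem~\ref{thm:gowers}. Let $g'$ be the resulting conditional expectation. On a bad subcube $e(P)$ is measurable, so
\[
\norm{g'-g_J}_{L_2(C)}\geq\Big|\E_C[(g'-g_J)e(-P)]\Big|=\Big|\E_C[(f-g_J)e(-P)]\Big|\geq c.
\]
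By Pythagoras' theorem, $\E_{J,I}\norm{g'-g_J}_2^2\leq 1/N$. So a random subcube is bad with probability at most $\delta/2$, and the second assertion follows.
\end{proof}

\subsection{A Common Space of Linear Forms}
We now come to the main step. Fix a family of factors of complexity at most $M$, and $T\in[1/M,1/2]$. Let $L(x,I)\subseteq\F_p^I$ be the linear part of the factor on $x+V_I$. Consider the following experiment.
\begin{enumerate}
\item Sample $x\in\F_p^n$ uniformly, and independently sample $J_0\subseteq_{T/2}[n]$.
\item For $b=1,2$ independently, form $I_b$ by adding to $J_0$ each other coordinate with probability $T/(2-T)$. Set $L_b=L(x,I_b)$.
\end{enumerate}
Then $I_b\subseteq_T[n]$, and given $I_b$ we have $J_0\subseteq_{1/2}I_b$. The point of the next lemma is that its space $\Gamma$ does not depend on $x$.

\begin{lemma}\label{lem:common}
For all $M$ and $\eps>0$ there is $m$ such that the following holds. For every family and $T$ as above, and every $\sigma\in(0,1)$, there are $0\leq i<m$ and subspaces $\Gamma=\Gamma(J_0,J_1)\subseteq\F_p^{J_1}$ of dimension at most $m$, one for each pair $J_1\subseteq J_0$, with the following property. Let $K\geq 1$ and $2K\sigma\leq u\leq 1$, and sample $J_1\subseteq_{\sigma^i}J_0$ and $J\subseteq_uJ_1$. Then with probability at least $1-\eps$,
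\begin{equation}\label{eq:far}
\text{every }\ell\in L_2|_J\setminus\Gamma|_J\text{ has Hamming distance at least }K\text{ from }L_1|_J+\Gamma|_J.
\end{equation}
\end{lemma}
\begin{proof}
For $i\geq 0$, define
\[
\Phi_i=\E_{J_0}\ \E_{J_1\subseteq_{\sigma^i}J_0}\ \max_{\dim\Gamma\leq i}\ \E_{x,I_1}\Big[\big|\{\ell\in L_1~|~\ell|_{J_1}\in\Gamma\}\big|\Big],
\]
where the inner expectation is conditional on $J_0$. As $0\leq\Phi_i\leq p^M$, some $i<m$ has $\Phi_{i+1}-\Phi_i\leq p^M/m$. Fix this $i$, and let $\Gamma(J_0,J_1)$ attain the maximum in $\Phi_i$.

For the analysis, also sample $J'\subseteq_{\sigma/u}J$, so that $J'\subseteq_{\sigma^{i+1}}J_0$. Condition on $J_0,J_1,J,J'$. Call a form $\ell\in L(x,I)$ \emph{new} if $\ell|_{J_1}\notin\Gamma$. For a coset $\xi\in\F_p^{J'}/\Gamma|_{J'}$, let $v_\xi(x,I)$ be the indicator that some new $\ell\in L(x,I)$ has $\ell|_{J'}\in\xi$. Set
\[
\mu_\xi=\E_{x,I_1}[v_\xi(x,I_1)],\qquad\mu^\star=\max_\xi\mu_\xi,
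\]
and note that $\sum_\xi\mu_\xi\leq p^M$.

\paragraph{No coset is heavy.} The span of $\Gamma|_{J'}$ and $\xi$ has dimension at most $i+1$. It contains $\ell|_{J'}$ for every $\ell$ that is not new, and with probability $\mu_\xi$ it contains $\ell|_{J'}$ for a new $\ell$ as well. Comparing with the maximum in $\Phi_{i+1}$ gives
\begin{equation}\label{eq:light}
\E[\mu^\star]\leq\Phi_{i+1}-\Phi_i\leq p^M/m.
\end{equation}

\paragraph{A failure produces a collision.} Suppose that~\eqref{eq:far} fails. Then there are a new $\ell_2\in L_2$, a form $\ell_1\in L_1$ and $\gamma\in\Gamma$, such that $\ell_2|_J-\ell_1|_J-\gamma|_J$ has weight less than $K$. Over the choice of $J'$, this vector vanishes on $J'$ with probability at least $1-K\sigma/u\geq 1/2$. In that case $\ell_1|_{J'}$ and $\ell_2|_{J'}$ lie in the same coset $\xi$. If $\xi=0$, then $v_0(x,I_2)=1$. Otherwise $\ell_1$ is new as well, and $v_\xi(x,I_1)=v_\xi(x,I_2)=1$.

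\paragraph{Collisions are rare.} Given $J_0,J_1,J,J'$, the sets $I_1,I_2$ are independent, and they contain each coordinate independently with probability at least $1/(2M)$. Let $c$ be given by Lemma~\ref{lem:sse} for $t=1/(2M)$. By that lemma, \eqref{eq:light} and Jensen's inequality,
\[
\frac12\Pr[\eqref{eq:far}\text{ fails}]\leq\E\Big[\mu_0+\sum_\xi\mu_\xi^{1+c}\Big]\leq(1+p^M)\,\E[(\mu^\star)^c]\leq(1+p^M)(p^M/m)^c.
\]
This is at most $\eps/2$ when $m$ is large enough in terms of $M$ and $\eps$.
\end{proof}

\section{Proof of Theorem~\ref{thm:positive}}
Fix $\eps\in(0,1)$ and $f$ with $\E[f]=\alpha$. We construct a random $a\in D^n$, all of whose atoms are exponentially small, with $\E[\Lambda_a(f)]\geq\alpha^k-40\eps$.

\subsection{Parameters and the Random Difference}
For each integer $M\geq 2$, define the following quantities in order. They depend only on $M$ and $\eps$.
\begin{enumerate}
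\item Take $m$ from Lemma~\ref{lem:common}, and $\beta$ from Fact~\ref{fact:condition} for dimension $m+M$.
\item Take $\tau,\delta$ from Lemma~\ref{lem:control} for $\eta=\eps\beta$, and $N$ from Lemma~\ref{lem:fine} for $\eps\delta$.
\item Take $K\geq 1$ with $p^{kM}\rho^K\leq\eps\beta$. Set $\sigma=\tau^N/(2K)$ and $t_\star=\sigma^m/(2M)$.
\item Take $r$ from Lemma~\ref{lem:count} for $\zeta=\eps\beta$, and $r'$ from Fact~\ref{fact:rank} for $r$, $t_\star$ and $\eps p^{-M}$.
\item Set $F(M)=\max(r',\lceil1/t_\star\rceil,2M+N)$.
\end{enumerate}

Apply Lemma~\ref{lem:coarse} with this $F$ to get $M$, $T$ and a family with conditional expectations $f_I$. Apply Lemma~\ref{lem:common} to this family and $\sigma$, to get $i$ and the spaces $\Gamma(J_0,J_1)$. Then apply Lemma~\ref{lem:fine}, with starting density $T\sigma^i/2$, to get $j<N$ and the functions $g_J$.

Sample $x,J_0,I_1,I_2,J_1,J$ as in Lemma~\ref{lem:common}, with $u=\tau^j\geq 2K\sigma$. Then $J\subseteq_t[n]$, where $t=T\sigma^i\tau^j/2\geq t_\star$. From now on we write $\Gamma$ for $\Gamma(J_0,J_1)|_J$. Our random difference is $a\sim D^J$, conditioned on $a\perp\Gamma$.

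Let $C=x+V_J$. For a subspace $W\subseteq\F_p^J$ and $h\colon\F_p^n\to[0,1]$, set
\[
\cA_W(h)=\E_{a\sim D^J}\big[\Lambda_a^C(h)~\big|~a\perp W\big].
\]
Since $\Gamma$ does not depend on $x$, we have $\E[\Lambda_a(f)]=\E[\cA_\Gamma(f)]$. For fixed $a\in V_J$, each point of the progression is uniform in $C$. Hence all $[0,1]$-valued $h,h'$ satisfy
\begin{equation}\label{eq:lip}
|\cA_W(h)-\cA_W(h')|\leq 4\norm{h-h'}_{L_1(C)}.
\end{equation}

\subsection{Passing to the Coarse Approximations}
\begin{claim}\label{claim:fine}
$\E[\cA_\Gamma(f)]\geq\E[\cA_\Gamma(g_J)]-5\eps$.
\end{claim}
\begin{proof}
By Lemma~\ref{lem:fine} and Markov's inequality, $\E_{I\subseteq_\tau J}[U_I^{k-1}(f-g_J)]<\delta$ with probability at least $1-\eps$. Fix $J_0,J_1,J$ for which this holds. The difference $\Lambda_a(f)-\Lambda_a(g_J)$ telescopes into $k$ terms, each with $f-g_J$ as one of its arguments. By Lemma~\ref{lem:control} and Fact~\ref{fact:condition}, the expectation of each term given $a\perp\Gamma$ has modulus at most $\eta/\beta=\eps$.
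\end{proof}

\begin{claim}\label{claim:close}
For $b=1,2$ we have $\E\norm{g_J-f_{I_b}}_{L_1(C)}\leq 2\eps$.
\end{claim}
\begin{proof}
On each $J$-subcube, join the factor defining $g_J$ with the restriction of the factor defining $f_{I_b}$. The result has complexity at most $2M+N$. Let $h$ be the corresponding conditional expectation of $f$. By the choice of $F$ and Lemma~\ref{lem:coarse},
\[
\E\norm{h}_2^2\leq\cE(t,2M+N)\leq\cE(1/F(M),F(M))\leq\E\norm{f_{I_b}}_2^2+\eps^2.
\]
Also, $\E\norm{f_{I_b}}_2^2\leq\cE(T,M)\leq\cE(t,M+j)=\E\norm{g_J}_2^2$. The partition defining $h$ refines the other two. So Pythagoras' theorem gives $\E\norm{h-f_{I_b}}_2^2\leq\eps^2$ and $\E\norm{h-g_J}_2^2\leq\eps^2$. The claim follows from Cauchy--Schwarz and the triangle inequality.
\end{proof}

\subsection{Switching Between the Two Decompositions}
Let $W=\Gamma+L_1|_J$. This space has dimension at most $m+M$.

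\begin{claim}\label{claim:switch}
With probability at least $1-5\eps$, both of the following hold:
\[
\cA_\Gamma(f_{I_2})\geq\cA_W(f_{I_2})-4\eps,\qquad\qquad\cA_W(f_{I_1})\geq\E_C[f_{I_1}]^k-2\eps.
\]
\end{claim}
\begin{proof}
For each $b$, the factor on $x+V_{I_b}$ has rank at least $r'$ with probability at least $1-\eps$. Given $x$ and $I_b$, we have $J\subseteq_{t/T}I_b$. By Fact~\ref{fact:rank} and a union bound over at most $p^M$ combinations, the restriction of this factor to $C$ has rank at least $r$ with probability at least $1-2\eps$. So with probability at least $1-5\eps$, both restricted factors have rank at least $r$ and~\eqref{eq:far} holds. Assume that this is the case.

Apply Lemma~\ref{lem:count} to $f_{I_2}|_C$. By Fact~\ref{fact:condition}, for each $W'\in\{\Gamma,W\}$,
\[
\Big|\cA_{W'}(f_{I_2})-\sum_{\ell\in L_2|_J}b_\ell\,\E[e(\ell\cdot a)~|~a\perp W']\Big|\leq\eps.
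\]
If $\ell\in\Gamma$, the conditional expectation equals $1$. Otherwise, by~\eqref{eq:far}, every vector of $\ell+W'$ has weight at least $K$. Then~\eqref{eq:decay} and Fact~\ref{fact:condition} bound its modulus by $\rho^K/\beta\leq\eps p^{-kM}$. So both $\cA_\Gamma(f_{I_2})$ and $\cA_W(f_{I_2})$ are within $2\eps$ of $\sum_{\ell\in L_2|_J\cap\Gamma}b_\ell$. This proves the first inequality.

Now apply Lemma~\ref{lem:count} to $f_{I_1}|_C$, with coefficients $b'_\ell$. Every $\ell\in L_1|_J$ belongs to $W$, so
\[
\cA_W(f_{I_1})\geq\sum_\ell b'_\ell-\eps\geq\E_C[f_{I_1}]^k-2\eps.\qedhere
\]
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:positive}:} By Claim~\ref{claim:switch} and~\eqref{eq:lip}, with probability at least $1-5\eps$,
\[
\cA_\Gamma(f_{I_2})\geq\E_C[f_{I_1}]^k-6\eps-4\norm{f_{I_1}-f_{I_2}}_{L_1(C)}.
\]
On the remaining event, the left side is non-negative and the right side is at most $1$. The random variable $\E_C[f_{I_1}]$ has mean $\alpha$, and $\E\norm{f_{I_1}-f_{I_2}}_{L_1(C)}\leq 4\eps$ by Claim~\ref{claim:close}. So Jensen's inequality gives $\E[\cA_\Gamma(f_{I_2})]\geq\alpha^k-27\eps$. By~\eqref{eq:lip} and Claims~\ref{claim:fine} and~\ref{claim:close},
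\[
\E[\Lambda_a(f)]\geq\E[\cA_\Gamma(f_{I_2})]-13\eps\geq\alpha^k-40\eps.
\]

Since $0\leq\Lambda_a(f)\leq 1$, we have $\Lambda_a(f)\geq\alpha^k-41\eps$ with probability at least $\eps$. Without the conditioning on $a\perp\Gamma$, the coordinates of $a$ are independent, and each takes any given value with probability at most $1-t/2$. With the conditioning, every atom of $a$ therefore has probability at most $\beta^{-1}(1-t_\star/2)^n$. So at least $\eps\beta(1-t_\star/2)^{-n}$ vectors $a\in D^n$ satisfy $\Lambda_a(f)\geq\alpha^k-41\eps$. As $M\leq M^\star$, both $\beta$ and $t_\star$ are bounded below in terms of $\eps$. Replacing $\eps$ by $\eps/41$ completes the proof.\qed

\section{Sets with No Popular Restricted Difference}
In this section we prove Theorem~\ref{thm:negative}. All $o(1)$ terms tend to $0$ as $n\to\infty$, uniformly in $a$.

\subsection{The Case \texorpdfstring{$p=3$}{p=3}}
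Let $\omega\in\F_4$ have order $3$. Define $\Psi(x)=\sum_j\omega^{x_j}\in\F_4$ and $A=\{x~|~\Psi(x)\neq 1\}$. A sum of $m\geq 1$ independent uniform elements of $\F_4\setminus\{0\}$ takes each value with probability at most $1/3$, and its distribution tends to uniform as $m\to\infty$. So $A$ has density $3/4+o(1)$.

Let $a\in\{0,1\}^n$ be non-zero. Then $\Psi(x+ia)=u+\omega^iv$, where $v$ is the sum over the support of $a$ and $u$ is the sum over the other coordinates. If $v=0$, all three values equal $u$. Otherwise they are the three elements of $\F_4\setminus\{u\}$. With $y=\Pr[u=1]$ and $z=\Pr[v=0]$, we get $\Lambda_a(1_A)=z(1-y)+(1-z)y$. Both $y$ and $z$ are at most $1/3$, and one of them is $1/4+o(1)$. Hence $\Lambda_a(1_A)\leq 5/12+o(1)$, while $5/12<(3/4)^3$.

\subsection{The General Construction}
For $p\geq 5$ we first construct a function, and then round it to a set. The rounding also disposes of the \emph{constant} differences, by which we mean the multiples of $(1,\ldots,1)$.

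\begin{lemma}\label{lem:round}
Let $k\leq p$ and $f\colon\F_p^n\to[0,1/p]$. There is a set $A$ of density $\E[f]+o(1)$ such that $\Lambda_a(1_A)=0$ for all constant $a\neq 0$, and $\Lambda_a(1_A)=\Lambda_a(f)+o(1)$ for all non-constant $a$.
\end{lemma}
\begin{proof}
From each line in direction $(1,\ldots,1)$, independently, select at most one point, taking $x$ with probability $f(x)$. This handles constant $a$. For non-constant $a$, the points of a progression lie on distinct lines, so $\Lambda_a(1_A)$ has expectation $\Lambda_a(f)$. Changing the selection on one line changes $\Lambda_a(1_A)$ and the density by at most $2kp^{-n}$. By the bounded differences inequality, a deviation of $p^{-n/3}$ has probability $\exp(-\Omega(p^{n/3}))$. A union bound over $a$ finishes the proof.
\end{proof}

We will choose polynomials $P_0,\ldots,P_{k-1}$ on $\F_p^n$ with $\E[e(P_i)]=o(1)$, such that for all $x$ and $a$,
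\begin{equation}\label{eq:identity}
\sum_{i=0}^{k-1}P_i(x+ia)=\sum_{j=1}^nR(a_j),
\end{equation}
where $R$ vanishes on $\{0,\ldots,k-2\}$. For $\alpha=1/(2p)$ and real numbers $\eta_i$ with $|\eta_i|\leq\alpha/8$, define
\[
f=\alpha+\sum_{i=0}^{k-1}\eta_i\big(e(P_i)+e(-P_i)\big).
\]
Then $0\leq f\leq 1/p$ and $\E[f]=\alpha+o(1)$. By Lemma~\ref{lem:round}, it suffices to show that $\Lambda_a(f)\leq\alpha^k-\Omega(1)$ for all non-constant $a\in\{0,\ldots,k-2\}^n$. Fix such an $a$.

Expand $\Lambda_a(f)$. A \emph{term} places at each position $r\in\{0,\ldots,k-1\}$ either the constant $\alpha$ or one of the polynomials $\pm P_i$, evaluated at $x+ra$. Its \emph{type} is $N\in\mathbb{Z}^k$, where $N_i$ is the number of occurrences of $P_i$ minus the number of occurrences of $-P_i$. Thus $\sum_i|N_i|\leq k$. The term with $\alpha$ at every position contributes $\alpha^k$.

The four \emph{main terms} are $\pm(P_0,\ldots,P_{k-1})$ and $\pm(P_{k-1},\ldots,P_0)$. Apply~\eqref{eq:identity} to $(x,a)$ and to $(x+(k-1)a,-a)$. It shows that the main terms contribute
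\begin{equation}\label{eq:mainterms}
\eta_0\cdots\eta_{k-1}\Big(2+2\,{\sf Re}\ e\Big(\sum_jR(-a_j)\Big)\Big).
\end{equation}
As $p$ is odd, the expression in parentheses is at least $\kappa=2-2\cos(\pi/p)>0$. We will make the product of the $\eta_i$ negative, so it remains to bound the other terms.

\subsection{Three-Term Progressions}
Let $k=3$ and $p\geq 5$. Take $P_i(x)=\sum_j(c_ix_j^2+z_ix_j)$, with $c=(1,-2,1)$ and $z=(2,-2,0)$. Then~\eqref{eq:identity} holds with $R(d)=2d(d-1)$.

Given a term, let $c'_r,z'_r$ be the coefficients of the signed polynomial at position $r$, and let them be $0$ if that position holds $\alpha$. Put $C_s=\sum_rr^sc'_r$ and $Z=\sum_rz'_r$. Up to a constant, the exponent of the term is
\[
\sum_j\big(C_0x_j^2+(2a_jC_1+Z)x_j\big).
\]
If $C_0\neq 0$, the term has modulus at most $p^{-n/2}$. If $C_0=0$, it vanishes unless $C_1=Z=0$, because both digits occur in $a$.

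Now $C_0=N_0-2N_1+N_2$ and $Z=2(N_0-N_1)$. So a surviving term has $N_0\equiv N_1\equiv N_2\pmod p$, which forces $N=0$ or $N=\pm(1,1,1)$. A non-constant term of type $0$ has $P_i$ and $-P_i$ at two positions $r\neq r'$, and then $C_1=c_i(r-r')\neq 0$. For type $\pm(1,1,1)$ with $\pm P_1$ at position $r$, we have $C_1=\pm(3-3r)$. So $r=1$, and the term is a main term.

With $\eta_0=\eta_1=-\eta_2=\alpha/8$, we conclude that $\Lambda_a(f)\leq\alpha^3-\kappa(\alpha/8)^3+o(1)$.

\subsection{Four-Term Progressions}
Let $k=4$ and $p\geq 11$. Let $q(x)=\sum_jx_jx_{j+1}$, with indices taken modulo $n$. Take
\[
P_i(x)=c_i\,q(x)+\sum_j\big(c_ix_j^3+b_ix_j^2+z_ix_j\big),
\]
where
\[
c=(-1,3,-3,1),\qquad b=(-9,18,-9,0),\qquad z=(-12,12,0,0).
\]
The third difference of $q$ vanishes, so~\eqref{eq:identity} holds with $R(d)=6d^3-18d^2+12d=6d(d-1)(d-2)$.

Given a term, define $c'_r,b'_r,z'_r$ as before. Put $C_s=\sum_rr^sc'_r$, $B_s=\sum_rr^sb'_r$ and $Z=\sum_rz'_r$. Up to a constant, the exponent of the term is
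\begin{equation}\label{eq:exponent}
C_0\,q(x)+\sum_j\Big(C_0x_j^3+(3a_jC_1+B_0)x_j^2+\big(3a_j^2C_2+2a_jB_1+Z+C_1(a_{j-1}+a_{j+1})\big)x_j\Big).
\end{equation}

\begin{claim}\label{claim:survive}
A term is $o(1)$ unless $C_0=C_1=B_0=0$.
\end{claim}
\begin{proof}
Suppose that $C_0\neq 0$. Fix all coordinates except the pairs $(x_{3l-2},x_{3l-1})$ for $1\leq l\leq n/3$. The average splits into $\lfloor n/3\rfloor$ factors of the form $\E_{y,y'}[u(y)v(y')e(C_0yy')]$, with $|u|=|v|=1$. Each has modulus at most $p^{-1/2}$. The same argument shows that $\E[e(P_i)]=o(1)$.

If $C_0=0$, the average splits over single coordinates. A coordinate with a non-zero quadratic coefficient contributes modulus $p^{-1/2}$. This settles the case $C_1=0$, $B_0\neq 0$.

Finally, let $C_0=0$ and $C_1\neq 0$, and let $d\in\F_p$ solve $3dC_1+B_0=0$. If $a_j\neq d$ for at least $n/4$ coordinates, the term has modulus at most $p^{-n/8}$. Otherwise, since $a$ is not constant, there is $j$ with $a_{j-1}\neq d$ and $a_j=a_{j+1}=a_{j+2}=d$. Then~\eqref{eq:exponent} is linear in $x_j$ and in $x_{j+1}$, with coefficients that differ by $C_1(a_{j-1}-d)\neq 0$. One of them is non-zero, so the term vanishes.
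\end{proof}

Consider a term with $C_0=C_1=B_0=0$. We have
\[
B_0=-9(N_0-2N_1+N_2),\qquad C_0=(N_1-2N_2+N_3)-(N_0-2N_1+N_2).
\]
Both second differences have absolute value at most $8<p$, so $N$ is an arithmetic progression of integers. As $\sum_i|N_i|\leq 4$, up to sign $N$ is one of
\[
(-1,0,1,2),\qquad(-2,-1,0,1),\qquad(1,1,1,1),\qquad(0,0,0,0).
\]

\paragraph{Non-zero types.} For the first two types, $c'$ is a permutation of $\pm(1,1,1,-3)$. Then $C_1=\pm(6-4r)\neq 0$, where $r$ is the position of the entry $\mp 3$. So these types do not occur.

For type $\pm(1,1,1,1)$, let $r_i$ be the position of $\pm P_i$. Then $\pm C_1=(r_3-r_0)+3(r_1-r_2)$. This integer has absolute value at most $10<p$, so it must be $0$. Hence $(r_0,\ldots,r_3)$ is $(0,1,2,3)$ or $(3,2,1,0)$, and the term is a main term.

\paragraph{Type zero.} Here the polynomials come in pairs $P_i,-P_i$. A single pair has $C_1\neq 0$, so there are two pairs, with indices $i$ and $i'$. Let $s$ be the position of $P_i$ minus that of $-P_i$, and define $s'$ likewise for the other pair. Then $(|s|,|s'|)$ is one of $(1,1),(2,2),(1,3),(3,1)$, and
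\[
C_1=c_is+c_{i'}s',\qquad B_1=b_is+b_{i'}s',\qquad Z=0.
\]
Let $d\in\{1,2\}$ be a non-zero digit of $a$. By~\eqref{eq:exponent}, the term vanishes if $3dC_2+2B_1\neq 0$. We check that this is so whenever one of the indices, say $i$, lies in $\{0,3\}$.
\begin{enumerate}
\item Suppose $i'\in\{1,2\}$. Then $C_1=0$ forces $(|s|,|s'|)=(3,1)$ and $c'=\pm c$, so $C_2=0$. The determinant $c_ib_{i'}-c_{i'}b_i$ lies in $\{\pm 9,\pm 18\}$, and so is non-zero. Hence $C_1=0$ implies $B_1\neq 0$.
\item Suppose $i'\in\{0,3\}$. Then $C_1=0$ forces $|s|=|s'|\leq 2$ and $c'=\pm(1,-1,-1,1)$, so $C_2=\pm 4$. If $i=i'$ then $B_1=0$, and otherwise $B_1\in\{\pm 9,\pm 18\}$. So $3dC_2+2B_1=6(\pm 2d+3l)$ for an integer $l$ with $|l|\leq 2$. The integer $\pm 2d+3l$ is non-zero and has absolute value at most $10<p$.
\end{enumerate}
The remaining terms of type zero use only $\pm P_1$ and $\pm P_2$, at all four positions. There are at most $4^4$ of them.

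Take $\eta_0=\eta_3=\eta=\alpha/8$ and $\eta_1=-\eta_2=\theta\eta$, where $\theta^2=\kappa/512$. By~\eqref{eq:mainterms},
\[
\Lambda_a(f)\leq\alpha^4-\kappa\theta^2\eta^4+256\,\theta^4\eta^4+o(1)=\alpha^4-\tfrac12\kappa\theta^2\eta^4+o(1).
\]
This completes the proof of the first item of Theorem~\ref{thm:negative}.

\subsection{A Behrend-Type Example}
We now prove the second item. Let $N=2^p-1$, so that $2^y\in\mathbb{Z}_N$ is well defined for $y\in\F_p$. Set $\Psi(x)=\sum_j2^{x_j}\in\mathbb{Z}_N$. Checking the two digits, we see that for all $a\in\{0,1\}^n$,
\[
2\Psi(x)+\Psi(x+2a)=3\Psi(x+a).
\]
Behrend's construction~\cite{Behrend,Ruzsa} gives a set $B$ of at least $Ne^{-C\sqrt p}$ integers in $[0,N/3)$, in which $2u+w=3v$ has only the solutions $u=v=w$. The same then holds modulo $N$, for every translate of $B$. By averaging, the preimage $A$ of some translate under $\Psi$ has density at least $e^{-C\sqrt p}$. If $S\neq\emptyset$ is the support of $a$, then
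\[
\Lambda_a(1_A)\leq\Pr_x[\Psi(x+a)=\Psi(x)]=\Pr_x\Big[\sum_{j\in S}2^{x_j}=0\Big].
\]

Consider a sum of $r$ powers $2^y$, where $1\leq r<p$. Repeatedly merge two equal summands $2^y+2^y$ into $2^{y+1}$. We end with distinct powers, whose exponents form a non-empty proper subset $Y\subseteq\F_p$. By uniqueness of binary expansions, the sum is non-zero modulo $N$, and it determines $Y$. In particular, $\Lambda_a(1_A)=0$ when $|S|<p$.

Suppose that $r_y$ of the original summands were merged into $2^y$, for each $y\in Y$. Their exponents lie in $\{y-r_y+1,\ldots,y\}$. Given $Y$, there are at most $2^r$ choices for the numbers $r_y$, and each choice confines all the exponents to a set of size at most $r$. So a sum of $r$ independent random powers takes any given value with probability at most $(2r/p)^r$. When $|S|\geq p$, condition on all but $r=\lfloor p/4\rfloor$ of the coordinates in $S$. This gives $\Lambda_a(1_A)\leq 2^{-r}$.\qed

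\section{Discussion and Open Problems}
For $4$-APs we do not classify all digit sets, and our counterexample does not cover $p=5,7$. The affine cube enters only through Lemmas~\ref{lem:control} and~\ref{lem:bias}, so any digit set satisfying these two lemmas is $4$-popular. We expect that four digits always suffice.

\begin{conj}
For every prime $p\geq 5$, every digit set with at least four elements is $4$-popular.
\end{conj}

With three digits, the answer may depend on more than their number. The set $D=\{-1,0,1\}$ is the zero set of $d^3-d$, which has no quadratic term. In our construction it is the quadratic coefficients $b_i$ that eliminate positive terms such as $(P_0,P_1,-P_1,-P_0)$, so the construction does not apply to this set. We do not know whether $\{-1,0,1\}$ is $4$-popular.

There are also two quantitative questions. For unrestricted $3$-APs, the dimension needed for a popular difference is a tower of height $\Theta(\log(1/\eps))$~\cite{FP}. Our proof gives a much weaker bound, and we do not know whether restricting the digits changes the height. Finally, for fixed $p$, does every set of density $\alpha$ in a large enough dimension have a non-zero $a\in\{0,1\}^n$ whose density of $3$-APs is at least $\alpha^{C_p}$? By Theorem~\ref{thm:negative}, such an exponent would have to satisfy $C_p=\Omega(\sqrt p)$.

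\end{document}
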